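\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dimH}{\dim_{\textup H}}
\newcommand{\dimP}{\dim_{\textup P}}
\newcommand{\dimL}{\dim_{\textup L}}
\newcommand{\dimB}{\overline{\dim}_{\textup B}}
\newcommand{\Dl}{\underline D}
\newcommand{\Du}{\overline D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Optimal dimension bounds for approximation by abstract rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

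\begin{document}

\begin{abstract}
Fraser, Koivusalo and Ram\'irez studied Diophantine approximation in a metric space, with maximal separated sets in the role of the rationals. For an arbitrary compact metric space we determine the largest possible Hausdorff dimension of the set of points with approximation exponent at least $t$ and, when maximality is relaxed by a factor $1+o(1)$, the smallest. Every value in between occurs. We also answer both of the questions posed in their paper.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Approximation by abstract rationals}

Let $(F,d)$ be a compact metric space with more than one point. A subset is \emph{$r$-separated} if its distinct points are at distance at least $r$. Following Fraser, Koivusalo and Ram\'irez \cite{FKR}, a choice of \emph{abstract rationals} is a sequence $P=(P(q))_{q\in\NN}$ in which $P(q)$ is a maximal $(1/q)$-separated subset of $F$. Maximality says that $d(x,P(q))<1/q$ for all $x\in F$. Put
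\[
F_t=F_t(P)=\{x\in F: d(x,P(q))\leq q^{-t}\text{ for infinitely many }q\},
\qquad
G_t=G_t(P)=\bigcap_{\tau<t}F_\tau .
\]
Thus $F_t$ is the set of $t$-well-approximable points, $G_t$ is the set of points whose approximation exponent is at least $t$, and
\begin{equation}\label{sandwich}
G_u\subseteq F_t\subseteq G_t\qquad(u>t).
\end{equation}
For the usual rationals in $[0,1]$, both sets have Hausdorff dimension $\min\{1,2/t\}$ by the Jarn\'ik--Besicovitch theorem. The main theorem of \cite{FKR} states that in general
\begin{equation}\label{old}
\dimH F_t\leq\frac{\dimP F+1}{t}\qquad\text{and}\qquad \dimP F_t\geq\frac{\dimL F}{t}\qquad(t\geq1),
\end{equation}
where $\dimH$, $\dimP$ and $\dimL$ are the Hausdorff, packing and lower dimensions. Question 2.6 of \cite{FKR} asks whether the second bound holds for $\dimH F_t$. It is shown there that it does when $F$ is Ahlfors--David regular.

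Hussain and Ward \cite{HW} have since studied liminf sets for abstract rationals in products of Ahlfors--David regular spaces. Lower bounds for limsup sets usually come from the mass transference principle \cite{BV} and its extensions \cite{AD,E}. These start from a hypothesis on the measure or content of the approximating family, and do not address which families a given space admits. We know of no earlier improvement of \eqref{old} for general compact spaces.

In Section \ref{sec:main} we define two bi-Lipschitz invariants of $F$, namely $\Dl_t$ in terms of porous sets and $\Du_t$ in terms of measures, and we prove that
\[
\frac{\dimL F}{t}\leq\Dl_t\leq\dimH G_t\leq\Du_t\leq\frac{\dimP F+1}{t}\qquad(t>1).
\]
No doubling or regularity is assumed. We obtain $\dimH F_t\geq\dimL F/t$, which answers the question above, and also $\dimP F_t\geq\dimL F$ (Theorem \ref{main}).

The new bounds are optimal for each individual space. Every $F$ has a single choice of abstract rationals which attains $\Du_t$ for all $t$ (Theorem \ref{upper}). In particular, whenever $\dimH F=\dimP F=s$, this choice satisfies the Jarn\'ik--Besicovitch formula $\dimH F_t=\min\{s,(s+1)/t\}$ (Theorem \ref{jb}). If maximality is relaxed by a factor $1+o(1)$, then the possible values of $\dimH G_t$ are exactly the points of $[\Dl_t,\Du_t]$, and the same holds for $\dimH F_t$ for all but countably many $t$ (Theorem \ref{range}). The relaxation is needed only for the lower endpoint, and is not needed in ultrametric spaces. We show by examples that in general neither the relaxation nor the exceptional values of $t$ can be removed.

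Section \ref{sec:spectrum} answers the other question of \cite{FKR}, Question 3.1. For every Ahlfors--David regular space we find the Dirichlet spectrum, and all the functions $t\mapsto\dimH F_t$ that can accompany a given Dirichlet exponent.

\subsection{Tools from dimension theory}

Balls are closed, $|A|$ is the diameter of $A$, and $N_r(A)$ is the largest size of an $r$-separated subset of $A$. Measures are Borel probability measures unless stated otherwise. The upper box dimension is $\dimB A=\limsup_{r\to0}\log N_r(A)/\log(1/r)$, and $\dimP A$ is the infimum of $\sup_i\dimB A_i$ over countable covers $\{A_i\}$ of $A$. We put $\dimH\mu=\inf\{\dimH A:\mu(A)>0\}$.

The lower dimension $\dimL F$ is the supremum of those $a\geq0$ for which there is $c>0$ with
\[
N_r(B(x,R))\geq c(R/r)^a\qquad(x\in F,\ 0<r<R\leq|F|).
\]
If this is required only for $r=R^{1/\theta}$ and small $R$, one obtains the lower spectrum $\dimL^\theta F$ of Fraser and Yu \cite{FY}. Since $\dimL^\theta F\geq\dimL F$, we have
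\[
\ell(F):=\sup_{0<\theta<1}\theta\dimL^\theta F\geq\dimL F.
\]
Besides the mass distribution principle, we use three known facts.
\begin{itemize}
\item[(H)] If $X\subseteq F$ is Borel, $a>0$ and $\cH^a(X)=\infty$, then $X$ contains a compact set $K$ with $0<\cH^a(K)<\infty$. Moreover $K$ carries an \emph{$a$-Frostman measure}, that is, a measure with $\mu(A)\leq C|A|^a$ for all Borel $A$. This is due to Howroyd \cite{H}; see also \cite[Chapter 8]{M}.
\item[(E)] The energy $I_v(\nu)=\iint d(x,y)^{-v}\,d\nu(x)\,d\nu(y)$ is weakly lower semicontinuous, and $I_v(\nu)<\infty$ implies $\dimH\nu\geq v$.
\item[(B)] If $K\neq\emptyset$ is compact and all its non-empty relatively open subsets have upper box dimension at least $v$, then every residual subset of $K$ has packing dimension at least $v$. This follows from Baire's theorem, since closure does not change $\dimB$.
\end{itemize}

\section{Main results}\label{sec:main}

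\subsection{General bounds}

By \emph{approximate rationals} we mean a sequence of non-empty $(1/q)$-separated sets $P(q)\subseteq F$ such that
\[
\sup_{x\in F}d(x,P(q))\leq\frac{1+o(1)}{q}.
\]
These include all abstract rationals, and $F_t$ and $G_t$ are defined as before.

For a measure $\mu$ on $F$ define the \emph{local Dirichlet exponent}
\[
\delta_\mu(x)=\sup\big\{\tau>0:\ \mu(B(x,r^\tau))\geq r\,\mu(B(x,r))\text{ for arbitrarily small }r>0\big\}.
\]
For Lebesgue measure on $[0,1]^n$ this is Dirichlet's exponent $1+1/n$. For $t>1$ let
\[
\Du_t=\sup\{\dimH\mu:\ \delta_\mu(x)\geq t\text{ for $\mu$-almost every }x\}.
\]

For $\tau>1$, call a closed set $K\subseteq F$ \emph{$\tau$-power porous} if, for all sufficiently small $r$, every ball of radius $r$ contains a point $y$ with $d(y,K)\geq r^\tau$. Porosity with holes of power size is a known notion, see for example \cite{D}, and ordinary porosity has been used for badly approximable points, see \cite{KW}. Let $\cE_t$ consist of the countable unions $\bigcup_jK_j$ in which each $K_j$ is $\tau_j$-power porous for some $\tau_j<t$, and let
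\[
\Dl_t=\min_{E\in\cE_t}\dimH(F\setminus E).
\]
The minimum exists because $\cE_t$ is closed under countable unions. Both $\Dl_t$ and $\Du_t$ take values in $[0,\infty]$ and are non-increasing in $t$. They are bi-Lipschitz invariant, since constants can be absorbed by arbitrarily small changes of exponents.

\begin{thm}\label{main}
For all approximate rationals and all $t>1$,
\[
\frac{\dimL F}{t}\leq\frac{\ell(F)}{t}\leq\Dl_t\leq\dimH G_t\leq\Du_t.
\]
Moreover $\ell(F)/t\leq\dimH F_t\leq\Du_t$ and $\dimP F_t\geq\ell(F)$.
\end{thm}

\begin{proof}
(i) \emph{The bound $\dimH G_t\leq\Du_t$.} Let $0<v<\dimH G_t$, and let $\mu$ be a $v$-Frostman measure carried by $G_t$. Fix $1<\tau<t$ and $\eps>0$. Call a pair $(p,q)$ with $p\in P(q)$ \emph{light} if
\[
\mu(B(p,q^{-\tau}))\leq q^{-1-\eps}\mu(B(p,1/(3q))).
\]
For fixed $q$ the balls on the right are disjoint. Hence the sum of $\mu(B(p,q^{-\tau}))$ over all light pairs is at most $\sum_q q^{-1-\eps}<\infty$. By the Borel--Cantelli lemma, almost every $x$ lies in $B(p,q^{-\tau})$ for infinitely many pairs which are not light. For such a pair put $r=q^{-1-\eps}$. If $q$ is large then $B(x,r)\subseteq B(p,1/(3q))$, so
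\[
\mu\big(B(x,2r^{\tau/(1+\eps)})\big)\geq\mu(B(p,q^{-\tau}))\geq r\,\mu(B(x,r)).
\]
Thus $\delta_\mu\geq\tau/(1+\eps)$ almost everywhere. Letting $\tau\to t$ and $\eps\to0$ gives $\delta_\mu\geq t$ almost everywhere, and so $\Du_t\geq\dimH\mu\geq v$.

(ii) \emph{The bound $\Dl_t\leq\dimH G_t$.} The set $F\setminus G_t$ is the union of the closed sets
\[
K_{\tau,N}=\{x: d(x,P(q))\geq q^{-\tau}\text{ for all }q\geq N\}
\]
over $N\in\NN$ and rational $\tau\in(1,t)$. Fix $\tau'\in(\tau,t)$. If $r$ is small and $q=\lceil2/r\rceil$, then every ball of radius $r$ contains some $p\in P(q)$, and $d(p,K_{\tau,N})\geq q^{-\tau}\geq r^{\tau'}$. Hence $F\setminus G_t\in\cE_t$.

(iii) \emph{The bound $\ell(F)/t\leq\Dl_t$.} We modify the Cantor construction of \cite{FKR} by inserting many intermediate generations, which control the measure at every scale. Assume $\ell(F)>0$, and fix $\theta\in(0,1)$ and $0<b<a<\dimL^\theta F$. Write $R'=(R/2)^{1/\theta}/4$. There is $R_0<1$ such that, for $R\leq R_0$, every ball $B(x,R/2)$ contains a $4R'$-separated set of $\lceil(R/R')^a\rceil$ points.

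Let $E=\bigcup_jK_j\in\cE_t$. We build nested generations of balls, starting from any one ball of radius $R_0$. Generation $k$ consists of $M_k$ balls of radius $R_k$, at mutual distance at least $R_k$. There are two kinds of step.
\begin{itemize}
\item \emph{Branching.} Put $R_{k+1}=R_k'$. Replace each $B(x,R_k)$ by $\lceil(R_k/R_{k+1})^a\rceil$ balls of radius $R_{k+1}$ with $4R_{k+1}$-separated centres in $B(x,R_k/2)$.
\item \emph{Avoiding $K_j$.} Put $R_{k+1}=R_k^t$. Replace each $B(x,R_k)$ by one ball $B(y,R_{k+1})$, where $y\in B(x,R_k/2)$ and $d(y,K_j)\geq(R_k/2)^{\tau_j}>R_{k+1}$. This is possible once $R_k$ is small enough in terms of $j$.
\end{itemize}
Branching does not decrease $M_kR_k^a$, so repeated branching makes $M_kR_k^b$ arbitrarily large. For $j=1,2,\dots$ in turn, we branch until $M_kR_k^b\geq1$ and $K_j$ can be avoided, and then we avoid $K_j$. With $c=R_0^{b/t}$ we have
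\[
M_kR_k^{b/t}\geq c\qquad(k\geq0),
\]
because branching does not decrease the left side, which is at least $1$ just after an avoiding step.

The limit set is disjoint from $E$. It carries a measure $\mu$ giving mass $1/M_k$ to each ball of generation $k$. If $R_{k+1}\leq|U|<R_k$, then $U$ meets at most one such ball, so $\mu(U)\leq1/M_k$. If the next step is avoiding, then $1/M_k\leq R_k^b\leq|U|^{b/t}$. If it is branching, then $R_k\leq8|U|^\theta$ and $1/M_k\leq c^{-1}(8|U|^\theta)^{b/t}$. The mass distribution principle gives $\dimH(F\setminus E)\geq\theta b/t$, as required.

(iv) \emph{The set $F_t$.} The Hausdorff dimension bounds follow from \eqref{sandwich}. The construction in (iii) can start in any small ball. Taking $E=\emptyset$ and $t\to1$ shows that every non-empty open set has Hausdorff dimension, and hence upper box dimension, at least $\ell(F)$. Power porous sets are nowhere dense, so $F_t\supseteq G_{t+1}$ is residual by (ii). Now apply (B).
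\end{proof}

\subsection{Sharpness of general bounds}

\subsubsection{The upper bound is always attained}

The extremal rationals are produced by the classical procedure of random sequential packing.

\begin{thm}\label{upper}
There is a choice $P^*$ of abstract rationals such that $\dimH G_t(P^*)=\Du_t$ for all $t>1$.
\end{thm}

\begin{proof}
Let $T$ be a countable dense subset of $(1,\infty)$ containing the discontinuities of $t\mapsto\Du_t$. Choose pairs $(t_j,\mu_j)$, $j\geq1$, such that $\delta_{\mu_j}\geq t_j$ holds $\mu_j$-almost everywhere and
\[
\Du_t=\sup\{\dimH\mu_j:t_j=t\}\qquad(t\in T).
\]
Partition $\NN$ into the progressions $\cQ_j=\{q:q\equiv2^{j-1}\bmod 2^j\}$. For $q\in\cQ_j$, take a sequence of independent samples from $\mu_j$, and keep a sample if it is at distance at least $1/q$ from all those kept before it. Let $S(q)$ be the set of kept samples. We do this independently for different $q$.

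Fix $j$, a point $x$ in the support of $\mu_j$ with $\delta_{\mu_j}(x)\geq t_j$, and $1<\tau<t_j$. For $q\in\cQ_j$, the first sample to fall in $B(x,2/q)$ falls in $B(x,q^{-\tau})$ with probability
\[
\pi_q=\frac{\mu_j(B(x,q^{-\tau}))}{\mu_j(B(x,2/q))}.
\]
In that event it is at distance more than $1/q$ from all earlier samples. It is therefore kept, and $d(x,S(q))\leq q^{-\tau}$.

There are $\tau'>\tau$ and arbitrarily small $r$ with $\mu_j(B(x,r^{\tau'}))\geq r\mu_j(B(x,r))$. If such an $r$ is small enough, there are at least $2^{-j}/r$ values $q\in\cQ_j\cap[2/r,4/r]$. Each has $q^{-\tau}\geq r^{\tau'}$ and $2/q\leq r$, so $\pi_q\geq r$. Hence $\sum_{q\in\cQ_j}\pi_q=\infty$, and almost surely $d(x,S(q))\leq q^{-\tau}$ for infinitely many $q$.

By Fubini's theorem there is an outcome for which this holds for every $j$, every rational $\tau\in(1,t_j)$ and $\mu_j$-almost every $x$. Extend each $S(q)$ to a maximal $(1/q)$-separated set $P^*(q)$. Then $\mu_j(G_{t_j}(P^*))=1$ for all $j$, so $\dimH G_t(P^*)\geq\Du_t$ for $t\in T$. The same follows for $t\notin T$ by approximating $t$ from above by points of $T$. Theorem \ref{main} gives the reverse inequality.
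\end{proof}

To compare $\Du_t$ with the usual dimensions we thin out a measure at random while controlling its energy. Energy estimates for randomly reweighted measures are familiar from the theory of random covering sets \cite{EP,FJJS}.

\begin{lem}\label{thin}
Let $t>1$, let $\gamma\geq0$ and let $\mu$ be an $a$-Frostman measure. Suppose that for every $\eta>0$ there is $L\geq1$ with the following property. For every $Q_0$ there are finitely many disjoint Borel sets $A_i$, points $x_i\in A_i$ and powers of two $Q_i\geq Q_0$ such that
\[
\mu\Big(\bigcup_iA_i\Big)\geq1-\eta,\qquad|A_i|\leq(2Q_i)^{-t},\qquad
\#\{j:Q_j=Q_i,\ d(x_i,x_j)\leq1/Q_i\}\leq LQ_i^{1+\gamma}.
\]
Then $\Du_t\geq a-\gamma/t$.
\end{lem}

\begin{proof}
Fix $0<v<a-\gamma/t$. Summing over dyadic annuli gives
\begin{equation}\label{potential}
\int_{B(x,\rho)}d(x,y)^{-v}\,d\mu(y)\leq C'\rho^{a-v}.
\end{equation}
Let $\nu\leq M\mu$ be a measure and let $0<\eps<1$. Apply the hypothesis with $\eta=\eps/M$ and $Q_0$ large. Call the indices $j\neq i$ counted in the hypothesis the \emph{neighbours} of $i$. This relation is symmetric.

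Select the indices independently, $i$ with probability $\pi_i=\eps/(LQ_i^\gamma)$. Keep a selected index $i$ if it has fewer than $Q_i$ selected neighbours. The number of selected neighbours has mean at most $\eps Q_i$ and is independent of whether $i$ is selected. By Markov's inequality, $i$ is kept with probability at least $(1-\eps)\pi_i$. So the random finite measure
\[
\sigma=\sum_{i\text{ kept}}\pi_i^{-1}\nu|_{A_i}
\]
has $\EE\,\sigma(F)\geq(1-\eps)^2$. Distinct indices $i,j$ are both kept with probability at most $\pi_i\pi_j$. Together with \eqref{potential} this gives
\[
\EE\,I_v(\sigma)\leq I_v(\nu)+\sum_i\pi_i^{-1}I_v(\nu|_{A_i})
\leq I_v(\nu)+\frac{MC'L}{\eps}\sum_iQ_i^{\gamma-t(a-v)}\nu(A_i)\leq I_v(\nu)+\eps
\]
when $Q_0$ is large. Since $\EE[\sigma(F)^2]\geq(1-\eps)^4$, there is an outcome with $\sigma(F)>0$ for which $\nu'=\sigma/\sigma(F)$ satisfies
\[
I_v(\nu')\leq(1-\eps)^{-4}(I_v(\nu)+\eps).
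\]
Greedily assign to each kept $i$ an integer $q_i\in[Q_i,2Q_i)$ different from those of its kept neighbours. Then $S(q)=\{x_i:q_i=q\}$ is $(1/q)$-separated. The measure $\nu'$ has bounded density with respect to $\nu$ and is carried by the closed set $W=\bigcup_{i\text{ kept}}B(x_i,q_i^{-t})$.

Iterate this step from $\nu_0=\mu$, each time with $Q_0$ beyond all the levels used so far, and with $\eps$ so small that the energies stay bounded. We obtain measures $\nu_k$ and closed sets $W_k$ with $\nu_k(W_j)=1$ for $j\leq k$. A weak limit point of $(\nu_k)$ has finite energy and is carried by $\bigcap_jW_j$. If $P$ is a choice of abstract rationals extending all the sets $S(q)$, then $\bigcap_jW_j\subseteq F_t(P)$. By (E) and Theorem \ref{main}, $v\leq\dimH F_t(P)\leq\Du_t$.
\end{proof}

\begin{thm}\label{jb}
For all $t>1$,
\[
\min\Big\{\dimH F,\frac{\dimH F+1}{t}\Big\}\leq\Du_t\leq\min\Big\{\dimH F,\frac{\dimP F+1}{t}\Big\}.
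\]
If $\dimH F=\dimP F$, or if $F$ is doubling, then $\dimH F_t(P^*)=\Du_t$ for all $t>1$.
\end{thm}

\begin{proof}
The upper estimate follows from Theorem \ref{upper}, on applying \eqref{old} to $F_\tau(P^*)$ and letting $\tau\uparrow t$.

For the lower estimate let $0<a<\dimH F$. By (H) there is a compact set $K$ with $\cH^a(K)<\infty$ which carries an $a$-Frostman measure $\mu$. Take a nearly optimal finite cover of $K$ by small open sets, round the diameters up, and make the sets disjoint. For any $Q_0$ this gives a finite Borel partition $\{A_i\}$ of $K$ and powers of two $Q_i\geq Q_0$ with
\[
|A_i|\leq(2Q_i)^{-t},\qquad\sum_iQ_i^{-ta}\leq C_1,
\]
where $C_1$ does not depend on $Q_0$. Discard the sets with $\mu(A_i)<\eta Q_i^{-ta}/C_1$, whose total mass is at most $\eta$, and pick $x_i\in A_i$ in each of the others. For a neighbour $j$ of $i$, the set $A_j$ lies in $B(x_i,2/Q_i)$, which has mass $O(Q_i^{-a})$. So $i$ has $O(\eta^{-1}Q_i^{ta-a})$ neighbours. Lemma \ref{thin} with $\gamma=\max\{0,ta-a-1\}$ gives $\Du_t\geq\min\{a,(a+1)/t\}$.

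By \eqref{sandwich}, the last assertion holds whenever $t\mapsto\Du_t$ is continuous. This is now clear if $\dimH F=\dimP F$. Suppose that $F$ is doubling, so that for some $\alpha$ every ball of radius $R$ is covered by $O((R/r)^\alpha)$ sets of diameter at most $r$, for $r\leq R$. Let $1<\tau<u<t$ and $0<a<\Du_u$. Then $F_\tau(P^*)$ carries an $a$-Frostman measure $\mu$. Finitely many balls $B(p,q^{-\tau})$ with $p\in P^*(q)$ and $q\geq2Q_0$ cover a set of mass at least $1-\eta$. Cut each into $O(Q^{\alpha(t-\tau)})$ Borel sets of diameter at most $(2Q)^{-t}$, where $Q$ is the power of two with $Q\leq q<2Q$, and make all these sets disjoint. The neighbours of an index $i$ come from pairs $(p,q)$ with $Q_i\leq q<2Q_i$ and $d(p,x_i)\leq2/Q_i$, and there are $O(Q_i)$ such pairs. So Lemma \ref{thin} applies with $\gamma=\alpha(t-\tau)$. Letting $a\to\Du_u$ and $\tau\to u$ gives $0\leq\Du_u-\Du_t\leq\alpha(t-u)$.
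\end{proof}

\subsubsection{The lower bound and the full range of values}

The next lemma lets us use different rationals on different parts of the space.

\begin{lem}\label{glue}
Let $C_1,C_2,\dots$ be closed sets and let $P_1,P_2,\dots$ be approximate rationals. There are approximate rationals $P$ such that, for every $j$ and every $x\in C_j\setminus\bigcup_{i<j}C_i$,
\[
d(x,P(q))=d(x,P_j(q))\quad\text{for all sufficiently large }q.
\]
If all the $P_j$ are abstract rationals, then $P$ can be taken to be abstract rationals.
\end{lem}

\begin{proof}
By a diagonal argument there are $\lambda_q\in[1,2]$ with $\lambda_q\to1$ such that, for each $j$ and all large $q$, we have $d(y,P_j(q))<\lambda_q/q$ for all $y\in F$. For abstract rationals take $\lambda_q=1$.

Build $P(q)$ in stages $j=1,\dots,q$. At stage $j$ add every point of $P_j(q)$ which lies within $4/q$ of $C_j$ and at distance at least $\lambda_q/q$ from all the points of earlier stages. After that, add points of $F$ one at a time, each at distance at least $\lambda_q/q$ from those already present, for as long as possible. The result is $(1/q)$-separated, and $d(y,P(q))<\lambda_q/q$ for all $y$.

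Let $x\in C_j\setminus\bigcup_{i<j}C_i$ and let $q\geq j$ be large, so that in particular $d(x,C_i)>10/q$ for $i<j$. The points added before stage $j$ are at distance more than $6/q$ from $x$. Hence all of $P_j(q)\cap B(x,4/q)$ is added at stage $j$. Every point of $B(x,2/q)$ is at distance less than $\lambda_q/q$ from this set, so none is added later. Thus $P(q)$ and $P_j(q)$ have the same non-empty intersection with $B(x,2/q)$.
\end{proof}

\begin{thm}\label{range}
Let $t>1$.
\begin{itemize}
\item[(a)] The set of values of $\dimH G_t$ over all approximate rationals is $[\Dl_t,\Du_t]$.
\item[(b)] The set of values over all abstract rationals is a closed interval $[m_t,\Du_t]$, where $\Dl_t\leq m_t\leq\dimP F/t$. If $F$ is ultrametric, or if $\ell(F)=\dimP F$, then $m_t=\Dl_t$.
\item[(c)] For all but countably many $t$, the same sets of values are obtained for $\dimH F_t$.
\end{itemize}
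\end{thm}

\begin{proof}
Theorems \ref{main} and \ref{upper} show that all values lie in $[\Dl_t,\Du_t]$ and that $\Du_t$ occurs.

\emph{The lower endpoint in} (a). Let $K$ be $\tau$-power porous and let $\tau<\tau'<t$. For large $q$, every point of $F$ is within $q^{-\tau'/\tau}=o(1/q)$ of the set $H_q=\{y:d(y,K)\geq q^{-\tau'}\}$. For these $q$ let $P_K(q)$ be a maximal $(1/q)$-separated subset of $H_q$, and for the other $q$ take a maximal $(1/q)$-separated subset of $F$. Then $P_K$ is a choice of approximate rationals, and of abstract rationals if $F$ is ultrametric. Also $G_t(P_K)\cap K=\emptyset$. Given $E=\bigcup_jK_j\in\cE_t$, apply Lemma \ref{glue} to the sets $K_j$ and the rationals $P_{K_j}$. This gives $P$ with
\begin{equation}\label{avoid}
G_t(P)\subseteq F\setminus E.
\end{equation}
Hence $\Dl_t$ is attained, and it is attained by abstract rationals if $F$ is ultrametric.

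\emph{The lower endpoint in} (b). Let $m_t$ be the infimum of the values, and choose abstract rationals $P_j$ with $\dimH G_t(P_j)\to m_t$. Each $F\setminus G_t(P_j)$ is a countable union of closed sets. Apply Lemma \ref{glue} to all these closed sets, each with its own $P_j$. This gives abstract rationals with $G_t(P)\subseteq\bigcap_jG_t(P_j)$, so $m_t$ is attained.

Next choose abstract rationals with $P(q)\subseteq P(q+1)$ for all $q$. Let $1<\tau<t$ and $\dimB X<b$. Every point of $F_\tau\cap X$ lies, for infinitely many $n$, in a ball $B(p,2^{-n\tau})$ with $p\in P(2^{n+1})$. For large $n$ these balls are at mutual distance at least $2^{-n-2}$, so $O(2^{nb})$ of them meet $X$. Thus $\dimH(F_\tau\cap X)\leq b/\tau$, and it follows that $m_t\leq\dimP F/t$. If $\ell(F)=\dimP F$, Theorem \ref{main} now forces $m_t=\Dl_t$.

\emph{Intermediate values.} Suppose $\dimH G_t(P_2)<v<\dimH G_t(P_1)$. By (H) there is a compact $K\subseteq G_t(P_1)$ with $\dimH K=v$. Lemma \ref{glue} with $C_1=K$ and $C_2=F$ gives $P$ with $G_t(P)=K\cup G_t(P_2)$, and this set has dimension $v$. The same argument applies to $F_t$.

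Finally, \eqref{sandwich} shows that $F_t$ and $G_t$ have the same extreme values at every $t$ where the monotone functions $\Dl_t$, $m_t$ and $\Du_t$ are continuous. This proves (c).
\end{proof}

The extreme values of the packing dimension follow quickly.

\begin{prop}
For $t>1$, the least value of $\dimP G_t$ over approximate rationals is $\min_{E\in\cE_t}\dimP(F\setminus E)$. There are abstract rationals with $\dimP F_t=\dimP F$ for all $t>1$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{avoid} and the fact that $F\setminus G_t\in\cE_t$. For the second, assume $\dimP F>0$ and let $v_j>0$ increase strictly to $\dimP F$. Let $K_j$ be what remains of $F$ after removing all open sets of packing dimension at most $v_j$. By countable stability, $K_j$ is non-empty and all its non-empty relatively open subsets have packing dimension greater than $v_j$. For $q\in\cQ_j$ let $P(q)$ extend a maximal $(1/q)$-separated subset of $K_j$. Then $F_t\cap K_j$ is residual in $K_j$, and (B) applies.
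\end{proof}

\subsubsection{The role of exact maximality}

It can happen that $m_t>\Dl_t$. In fact no bi-Lipschitz invariant can equal $m_t$ in all spaces.

\begin{prop}
There is a compact ultrametric space $(F,d)$ such that, for every $0<\eps\leq1/2$, some metric $d'$ with $(1-\eps)d\leq d'\leq d$ satisfies $m_t(F,d)=0$ and $m_t(F,d')\geq1/t$ for all $t>1$.
\end{prop}

\begin{proof}
Let $F$ be the set of finite and infinite binary words, and $K$ the set of infinite ones. For $x\neq y$ let $d(x,y)=2^{-n}$, where $n$ is the length of the longest common prefix. Let $\phi(x)=d(x,K)$, which is $2^{-n}$ for a word of length $n$. Every ball of radius $r<1$ contains a word $y$ with $\phi(y)\geq r/2$, so $K\in\cE_t$. As $F\setminus K$ is countable, $m_t(F,d)=\Dl_t=0$.

For $x\neq y$ we have $d(x,y)\geq\max\{\phi(x),\phi(y)\}$. Put
\[
d'(x,y)=d(x,y)-\eps\min\{\phi(x),\phi(y)\}\qquad(x\neq y).
\]
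This is a metric, since for distinct $x,y,z$,
\[
d'(x,y)+d'(y,z)\geq d(x,y)+d(y,z)-\phi(y)\geq\max\{d(x,y),d(y,z)\}\geq d'(x,z).
\]
Let $P$ be abstract rationals for $d'$ and let $w$ be a word of length $n$. Distances to points of $K$ are unchanged, so by maximality $P(2^n)$ contains a word beginning with $w0$ and a word beginning with $w1$. Their $d$-distance is $2^{-n}$, so by separation at least one of them lies in $K$. Choosing one such point for each $w$ gives a subset of $P(2^n)$ which is a maximal $(1/q)$-separated subset of $K$ for $2^{n-1}\leq q<2^n$. These sets form abstract rationals $P'$ on $K$ with $G_t(P')\subseteq G_t(P)$. Since $\dimL K=1$, Theorem \ref{main} gives $\dimH G_t(P)\geq1/t$.
\end{proof}

Nevertheless $\Dl_t$ is the best lower bound for $m_t$ among quantities that transform like a dimension. All the usual dimensions are multiplied by $3$ when $d$ is replaced by a metric comparable to $d^{1/3}$. By the next result, any lower bound for $m_t$ which has this property and is valid in all compact spaces is at most $\Dl_t$.

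\begin{prop}
For every $(F,d)$ and $t>1$ there is a metric $d'$ with $d^{1/3}/4\leq d'\leq d^{1/3}$ and $m_t(F,d')=3\Dl_t(F,d)$.
\end{prop}

\begin{proof}
Let $P$ be approximate rationals attaining $\Dl_t(F,d)$, and put $X_n=P(8^n)$ for $n\geq0$. After changing finitely many levels, $d(x,X_n)\leq2\cdot8^{-n}$ for all $x$ and $n$. For $p\in X_n$ let $\phi_{n,p}(x)=\max\{0,1-2\cdot8^nd(x,p)\}$, and define pseudometrics
\[
d_n(x,y)=2^{-n-1}\sum_{p\in X_n}|\phi_{n,p}(x)-\phi_{n,p}(y)|.
\]
For given $n$ and $x$, at most one $\phi_{n,p}(x)$ is non-zero, and then $p$ is the point of $X_n$ nearest to $x$. If $\phi_{n,p}(x)$ and $\phi_{n,p'}(y)$ are non-zero and $p\neq p'$, their sum is at most $2\cdot8^nd(x,y)$, because $d(p,p')\geq8^{-n}$. Hence
\[
d_n\leq\min\{2^{-n},4^nd\}\leq d^{1/3}.
\]
Let $d'=\max\{d^{1/3}/4,\sup_nd_n\}$. Then $X_n$ is $2^{-n}$-separated for $d'$.

If $p\in X_n$ is $d$-nearest to $x$, then $d'(x,p)\leq2^{-n-1}$. Indeed, this bound is clear for $d^{1/3}/4$ and for $d_k$ with $k>n$. It holds for $d_n$ because only the term indexed by $p$ contributes. For $k<n$ we have $d_k(x,p)\leq4^{n-1}\cdot2\cdot8^{-n}=2^{-n-1}$.

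So $P'(q)=X_n$ for $2^n\leq q<2^{n+1}$ defines abstract rationals for $d'$. For such $q$, the inequality $d'(x,P'(q))\leq q^{-\tau}$ implies $d(x,P(8^n))\leq64\cdot8^{-n\tau}$. Thus $G_t(P')\subseteq G_t(P)$, and $m_t(F,d')\leq3\Dl_t(F,d)$. The two metrics have the same family $\cE_t$, so $\Dl_t(F,d')=3\Dl_t(F,d)$, which gives the reverse inequality.
\end{proof}

\subsection{Two examples}

We first compute both endpoints for sets defined by digit restrictions. These spaces are ultrametric, so the result describes the full range for abstract rationals.

\begin{prop}
Let $S\subseteq\NN$ be infinite and let $f(y)=\#(S\cap[1,y])$. Let $F$ be the set of infinite binary words whose digits vanish outside $S$, with the metric $2^{-n}$, where $n$ is the length of the longest common prefix. For $\beta\in\{0,1\}$ put
\[
c_\beta(n)=\max\{0,f(tn)-f(n)-\beta n\},\qquad
\Delta_\beta(t)=\limsup_{n\to\infty}\ \inf_{y\geq tn}\frac{f(y)-c_\beta(n)}{y}.
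\]
Then $\Dl_t=\Delta_0(t)$ and $\Du_t=\Delta_1(t)$ for all $t>1$.
\end{prop}

\begin{proof}
Take nested abstract rationals if $\beta=0$, and $P^*$ if $\beta=1$. The sets $P(q)$ with $2^n\leq q<2^{n+1}$ together contain at most $2^{1+f(n)+\beta n}$ points. The corresponding balls $B(p,q^{-t})$ therefore lie in at most $2^{1+f(tn)-c_\beta(n)}$ cylinders of length $\lfloor tn\rfloor$. For any $y\geq tn$ they lie in at most $2^{1+f(y)-c_\beta(n)}$ cylinders of length $\lfloor y\rfloor$. Choosing a nearly optimal $y$ for each $n$ gives $\dimH F_t\leq\Delta_\beta(t)$. Since $\Delta_\beta(\tau)\leq\Delta_\beta(t)+t-\tau$ for $1<\tau<t$, the same bound holds for $G_t$.

Conversely, let $n_i$ realise the upper limit, with $n_1+\dots+n_{i-1}=o(n_i)$. Let $\mu$ choose the digits in $S$ by independent fair coin tosses, except that the last $c_\beta(n_i)$ digits in $S\cap(n_i,tn_i]$ are prescribed functions of the earlier ones. For $y$ between $tn_i$ and the next prescribed digit, with $y<tn_{i+1}$, the number of tosses up to position $y$ is $f(y)-c_\beta(n_i)-o(n_i)$. From there to $tn_{i+1}$ the number of tosses is constant, so its ratio to $y$ is least at $y=tn_{i+1}$. Hence $\dimH\mu\geq\Delta_\beta(t)$.

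If $\beta=1$, there are at most $n_i$ tosses in $(n_i,tn_i]$, so $\delta_\mu\geq t$ on the support of $\mu$. If $\beta=0$, all the digits in $S\cap(n_i,tn_i]$ are prescribed. Given $\bigcup_iK_i\in\cE_t$, and taking $n_i$ large, we can prescribe them so that the resulting cylinder misses $K_i$.
\end{proof}

The exceptional set in Theorem \ref{range}(c) can be non-empty, which is the reason for working with $G_t$.

\begin{prop}
There is a compact ultrametric space in which every choice of abstract rationals has $\dimH G_2=2$ and $\dimH F_2\leq3/2$.
\end{prop}

\begin{proof}
Let $\rho_k=2^{-2^k}$ and $F=\prod_{k\geq1}\{1,\dots,\rho_k^{-2}\}$, with $d(x,y)=\rho_k/2$ when $x$ and $y$ first differ in position $k$. There are $\rho_{k+1}^{-2}/16$ cylinders of length $k$, each of diameter $\rho_{k+1}/2$. These covers and the uniform measure show that $\dimH F=2$. For $q=2/\rho_k$, maximality gives $d(x,P(q))\leq\rho_{k+1}/2=2q^{-2}$ for all $x$. So $G_2=F$.

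If $2/\rho_k\leq q<2/\rho_{k+1}$, then $\#P(q)\leq\rho_{k+1}^{-2}$. Also $q^{-2}<\rho_{k+1}/2$, so each ball $B(p,q^{-2})$ has diameter at most $\rho_{k+2}=\rho_{k+1}^2$. The $v$th powers of the diameters of all these balls have sum at most $2\sum_k\rho_{k+1}^{2v-3}$, which is finite for $v>3/2$.
\end{proof}

\section{The Dirichlet spectrum of an Ahlfors--David regular space}\label{sec:spectrum}

Now let $F$ be $s$-Ahlfors--David regular with $s>0$, so that $\cH^s(B(x,r))$ is comparable to $r^s$ for $x\in F$ and $0<r\leq1$. The \emph{Dirichlet exponent} $e(P)$ of a choice of abstract rationals is the supremum of those $t$ for which $F_t$ has full $\cH^s$-measure in some ball. The \emph{Dirichlet spectrum} is the set of all values $e(P)$. It was shown in \cite{FKR} to lie in $[1,1+1/s]$, with equality for the unit interval and the middle third Cantor set. Question 3.1 there asks for the spectrum in general, and how far the formula $\dimH F_t=e(P)s/t$ is valid.

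We use the mass transference principle \cite[Theorem 3]{BV} in the following form.
\begin{itemize}
\item[(M)] Let $U\neq\emptyset$ be open, $C>0$ and $1\leq e<t$. If $\cH^s$-almost every $x\in U$ has $d(x,P(q))\leq Cq^{-e}$ for infinitely many $q$, then $\cH^{es/t}(U\cap F_t)=\infty$.
\end{itemize}
For $U=F$ this is the cited theorem with the gauge $C^sr^{es/t}$. For general $U$, adjoin balls centred in $F\setminus U$, with radii tending to zero, whose enlargements cover $F\setminus U$ infinitely often. They contribute nothing to the limsup set inside $U$.

\begin{thm}
Let $e\in\mathbb R$ and $g:(1,\infty)\to\mathbb R$. There are abstract rationals $P$ with $e(P)=e$ and $\dimH F_t=g(t)$ for all $t>1$ if and only if $1\leq e\leq1+1/s$, the function $g$ is non-increasing, and
\[
\min\Big\{s,\frac{es}{t}\Big\}\leq g(t)\leq\min\Big\{s,\frac{s+1}{t}\Big\}\qquad(t>1).
\]
In particular, the Dirichlet spectrum is always $[1,1+1/s]$.
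\end{thm}

\begin{proof}
Necessity follows from \eqref{old} and (M), and is contained in \cite[Theorem 2.7 and Proposition 3.1]{FKR}. We prove sufficiency in two steps.

(i) \emph{The smallest $g$.} Let $1\leq e\leq1+1/s$. For each power of two $Q$, let $A_Q$ be a maximal $CQ^{-e}$-separated set. If the constant $C$ is large then, by regularity, each ball of radius $1/Q$ centred in $A_Q$ contains at most $Q^{(e-1)s}$ points of $A_Q$. A greedy colouring splits $A_Q$ into $k\leq Q^{(e-1)s}\leq Q$ sets which are $(1/Q)$-separated. Extend them to maximal separated sets $P^e(Q),\dots,P^e(Q+k-1)$, and for $Q+k\leq q<2Q$ let $P^e(q)$ extend $P^e(q-1)$.

The levels $Q\leq q<2Q$ together contain $O(kQ^s)=O(Q^{es})$ points, so $\dimH F_t(P^e)\leq es/t$. On the other hand, every $x$ has $d(x,P^e(q))\leq2^eCq^{-e}$ for some $q\in[Q,2Q)$. Hence $F_t(P^e)=F$ for $t<e$, and $e(P^e)=e$. By (M) and monotonicity in $t$,
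\begin{equation}\label{local}
\dimH(U\cap F_t(P^e))=\min\{s,es/t\}\qquad(t>1)
\end{equation}
for every non-empty open set $U$.

(ii) \emph{General $g$.} Let $T$ be a countable dense subset of $(1,\infty)$ containing the discontinuities of $g$. List as $(u_j,v_j)$, $j\geq1$, the pairs with $u_j\in T$, $v_j$ rational and $s/u_j<v_j<g(u_j)$. Put $e_j=u_jv_j/s$, so that $1<e_j<\min\{u_j,1+1/s\}$. Since $F$ has no isolated points, there are disjoint non-empty open sets $U_0,U_1,\dots$ which shrink to a point $z$ lying in none of them.

By (M), the set $U_j\cap F_{u_j}(P^{e_j})$ has infinite $\cH^{v_j}$-measure, while $F_t(P^{e_j})$ is $\cH^{v_j}$-null for $t>u_j$. By (H) there is a compact set
\[
K_j\subseteq\big(U_j\cap F_{u_j}(P^{e_j})\big)\setminus\bigcup_{t>u_j}F_t(P^{e_j})
\qquad\text{with}\qquad\dimH K_j=v_j.
\]
The set $Z=\{z\}\cup\bigcup_jK_j$ is closed. Apply Lemma \ref{glue}, using $P^{e_j}$ on $K_j$, and using $P^e$ on $\{z\}$ and on each of the sets $\{x:d(x,Z)\geq1/n\}$. We obtain abstract rationals $P$ with
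\[
F_t(P)=\Big(F_t(P^e)\setminus\bigcup_jK_j\Big)\cup\bigcup_{j:\,u_j\geq t}K_j\qquad(t\geq1).
\]
Each $K_j$ is $\cH^s$-null, so $e(P)=e$. By \eqref{local} for $U_0$ and for $F$,
\[
\dimH F_t(P)=\max\Big\{\min\{s,es/t\},\ \sup_{j:\,u_j\geq t}v_j\Big\},
\]
where an empty supremum is $0$. This is at most $g(t)$, since $g$ is non-increasing. If $g(t)=s/t$, the first term already equals $g(t)$. If $g(t)>s/t$, the supremum equals $g(t)$: take $u_j=t$ when $t\in T$, and otherwise let $u_j\downarrow t$ and use the continuity of $g$ at $t$.
\end{proof}

\end{document}
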